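\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Sing}{Sing}
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Regularization along an \'etoile without flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cutkosky's regularization theorem for morphisms of reduced complex analytic spaces. It uses resolution of singularities and the finite mapping theorem, and neither local flattening nor monomialization. We also show that the blown up target cannot always be made nonsingular, as the original statement asserts, and we determine exactly when it can.
\end{abstract}

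\maketitle

\section{Introduction}

To perform a local blow up of a complex analytic space $Y$, one chooses an open subset of $Y$ and blows up a closed analytic subspace of it, called the center. The center may be empty. An \'etoile $e$ over $Y$, in the sense of Hironaka \cite{H}, is a family of finite products of local blow ups $Y'\rightarrow Y$ which singles out compatible points $e_{Y'}\in Y'$. It takes the place of a valuation in algebraic geometry.

A morphism of connected complex manifolds is called regular if its image contains a nonempty open set. A morphism of algebraic varieties is always dominant onto the Zariski closure of its image. In contrast, the image of an analytic germ can have smaller dimension than every analytic germ containing it. Cutkosky's regularization theorem (Theorems 1.2 and 5.3 \cite{C1}) says that local blow ups remove this defect. We prove it in the following form.

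\begin{Theorem}\label{Main}
Suppose that $X$ and $Y$ are reduced complex analytic spaces and $e$ is an \'etoile over $Y$. Then every morphism $\phi:Y\rightarrow X$ fits into a commutative diagram
\begin{equation}\label{eqmain}
\begin{array}{ccc}
Y_e&\stackrel{\phi_e}{\rightarrow}&X_e\\
\delta\downarrow &&\downarrow \gamma\\
Y&\stackrel{\phi}{\rightarrow}& X
\end{array}
\end{equation}
with the following properties.
\begin{enumerate}
\item[1)] $\delta$ and $\gamma$ are finite products of local blow ups of nonsingular subvarieties, $\delta\in e$, and $Y_e$ is nonsingular.
\item[2)] $\phi_e$ is a regular morphism to a nonsingular subvariety of $X_e$.
\end{enumerate}
Further, $X_e$ can be taken to be nonsingular whenever some diagram (\ref{eqmain}) satisfying 1) alone has $X_e$ nonsingular. This is always so if $X$ is nonsingular, or more generally if $\phi^{-1}(\Sing X)$ is nowhere dense in $Y$.
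\end{Theorem}

In \cite{C1}, $X_e$ is asserted to be nonsingular with no proviso. That assertion is false for the inclusion of the singular line in the Whitney umbrella (Example \ref{Umbrella}). The proviso of Theorem \ref{Main} is itself a part of the conclusion stated in \cite{C1}, so we obtain that conclusion for every pair $(\phi,e)$ for which it is true. Proposition \ref{Criterion} shows that the proviso can be tested on any one resolution of $X$.

Two routes to regularization are known to us. The proof in \cite{C1} starts from the local flattening theorem of Hironaka, Lejeune-Jalabert and Teissier \cite{HLT}. Flattening takes place along an \'etoile over $X$, which $e$ need not determine. That proof therefore compares \'etoiles over $X$ and $Y$, follows distinguished irreducible components through strict transforms, and afterwards replaces the centers by nonsingular ones. The other route is through the much stronger local monomialization theorem of Cutkosky \cite{C2}, which Belotto da Silva and Bierstone \cite{BB} have reproven for morphisms of manifolds. Both routes also use resolution of singularities.

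Our proof needs resolution of singularities (including principalization), elementary local analytic geometry, and two basic properties of \'etoiles. Some form of resolution is unavoidable, since $Y_e$ is to be nonsingular. By induction on $\dim X$ we reduce to a morphism from an $n$-dimensional manifold to an $m$-dimensional manifold $X$ for which pull back of functions stays injective under all local blow ups. The analytic closure of its graph is then an irreducible germ $\Gamma$ of dimension at most $n$, however we blow up $X$. We make the dimension $d$ of the special fiber of $\Gamma$ as small as possible. If $m+d>n$, then a finite projection of $\Gamma$ satisfies a nonzero equation, and principalizing the coefficients of this equation lowers $d$. Thus $m+d\le n$, which forces the generic rank to be $m$. This is carried out in Proposition \ref{Key}.

The ingredients have the following sources. The reduction to injective pull backs is a variant of the reduction to quasi regular morphisms in Section 3 \cite{C2}. Lowering a fiber dimension by blowing up the coefficients of an equation comes from the geometric forms of flattening; see Barlet (\cite{Ba1} and Section 4 \cite{Ba2}) and Parusi\'nski \cite{P}. Denef and van den Dries \cite{DD} divide by coefficients in a similar way. A modification minimizing the fiber dimension of a graph is used, for another purpose, in Section 7.5 \cite{KLLM}. What we add is the observation that this single step, applied to the irreducible germ $\Gamma$ determined by $e$, proves the regularization theorem directly. No flatness, no \'etoile over $X$ and no choice of components is needed, and the centers are nonsingular from the start. We use no result of the papers cited in this paragraph, or of \cite{C1}.

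\section{Preliminaries on blow ups and finite maps}

All spaces are reduced complex analytic spaces. A nonsingular subvariety is a nonsingular closed analytic subspace. Since we always work near a point, it can be made connected by shrinking. We call a morphism \emph{admissible} if it is a finite product of local blow ups of nonsingular subvarieties.

We use the standard properties of blow ups freely. A morphism lifts to a blow up of its target if it pulls the ideal of the center back to an invertible ideal. A product of local blow ups $X'\rightarrow X$ is an open embedding on a dense open subset of $X'$. In particular $\dim X'\le\dim X$, and nowhere dense closed sets have nowhere dense preimages. If $X'\rightarrow X$ is admissible and $X$ is nonsingular, then $X'$ is nonsingular.

The following is the local form of Hironaka's resolution and principalization theorems (\cite{H1}; see also Theorems 1.6 and 1.10 and Section 13 \cite{BM}).

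\begin{Theorem}\label{Res}
Suppose that $X$ is a reduced complex analytic space and $p\in X$.
\begin{enumerate}
\item[1)] There are a neighborhood $U$ of $p$ and a finite sequence of blow ups $\tilde U\rightarrow U$, with nonsingular nowhere dense centers lying over $\Sing X$, such that $\tilde U$ is nonsingular.
\item[2)] Suppose that $X$ is nonsingular and $I\subset\OO_{X,p}$ is a nonzero ideal. Then there are a neighborhood $U$ of $p$ and a finite sequence of blow ups $\tilde U\rightarrow U$, with nonsingular nowhere dense centers, such that for each $q\in\tilde U$ over $p$, the ideal $I\OO_{\tilde U,q}$ is generated by a monomial in suitable local coordinates at $q$.
\end{enumerate}
\end{Theorem}

We also need the finite mapping theorem and the existence of finite projections (Chapters 3 and 5 \cite{GR}).

\begin{Proposition}\label{Finite}
Suppose that $A$ is a germ of an analytic set at $0\in\CC^N$, with $0\in A$, and let $d=\dim A$.
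\begin{enumerate}
\item[1)] If $\rho:(A,0)\rightarrow(\CC^k,0)$ is holomorphic and $\rho^{-1}(0)=\{0\}$, then a small representative of $\rho$ has finite fibers, and $\rho(A)$ is an analytic germ of dimension $d$.
\item[2)] There is a linear map $t:\CC^N\rightarrow\CC^d$ such that $A\cap\ker t=\{0\}$.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{Extend}
Suppose that $W$ is a nonsingular subvariety of $X$ and $W'\rightarrow W$ is admissible. Then $W'\rightarrow W$ is the restriction of an admissible morphism $X'\rightarrow X$ to a nonsingular subvariety $W'\subset X'$.
\end{Lemma}

\begin{proof}
By induction it suffices to treat one local blow up, with center $C$ in an open set $V\subset W$. The set $U=X\setminus(W\setminus V)$ is open in $X$, and $V$ and $C$ are closed in $U$. Let $X'$ be the blow up of $C$ in $U$. The strict transform of $V$ in $X'$ is the blow up of $C$ in $V$, which is $W'$.
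\end{proof}

\section{Transforms of a morphism along an \'etoile}

Consider families of finite products of local blow ups $Y'\rightarrow Y$ with the following three properties. Every $Y'$ is nonempty. Any two members are dominated by a third. Every member $Y'$ is dominated by a member whose image in $Y'$ is relatively compact. An \'etoile over $Y$ is a maximal such family (Definition 2.1 \cite{H}). We need only these two facts about an \'etoile $e$ (Lemma 2.3 and Corollary 2.11.4 \cite{H}).

\begin{enumerate}
\item[(E1)] Each $Y'\rightarrow Y$ in $e$ has a distinguished point $e_{Y'}\in Y'$, and $Y$-morphisms between members of $e$ preserve these points.
\item[(E2)] The identity of $Y$ is in $e$. If $Y'\rightarrow Y$ is in $e$, and $Y''\rightarrow Y'$ is the blow up of a nowhere dense closed analytic subspace of an open neighborhood of $e_{Y'}$, then $Y''\rightarrow Y$ is in $e$.
\end{enumerate}

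From now on $Y$ and $e$ are fixed. A \emph{model} is a connected manifold $Y_1$ together with an admissible morphism $Y_1\rightarrow Y$ which belongs to $e$. Models exist by 1) of Theorem \ref{Res} and (E2).

\begin{Definition}
Suppose that $Y_0$ is either $Y$ or a model, and $\psi:Y_0\rightarrow X$ is a morphism. A transform of $\psi$ is a commutative diagram
$$
\begin{array}{ccc}
Y_1&\stackrel{\psi_1}{\rightarrow}&X_1\\
\delta_1\downarrow &&\downarrow \gamma_1\\
Y_0&\stackrel{\psi}{\rightarrow}& X
\end{array}
$$
in which $\delta_1$ and $\gamma_1$ are admissible and $Y_1\rightarrow Y_0\rightarrow Y$ is a model. We denote it by $\psi_1$, and put $p_1=\psi_1(e_{Y_1})$. The same notation is used with other indices.
\end{Definition}

A transform of a transform of $\psi$ is a transform of $\psi$. By (E2), we still have a transform after shrinking $X_1$ to a neighborhood of $p_1$ and $Y_1$ to a small connected neighborhood of $e_{Y_1}$.

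\begin{Lemma}\label{Lift}
Suppose that $Y_0$ is a model, $\psi:Y_0\rightarrow X$ is a morphism, and $\gamma_1:X_1\rightarrow X$ is the blow up of a nonsingular subvariety $C$ of a neighborhood $U$ of $\psi(e_{Y_0})$. If the germ of $\psi$ at $e_{Y_0}$ does not map into $C$, then $\psi$ has a transform whose right hand arrow is $\gamma_1$.
\end{Lemma}

\begin{proof}
The ideal of $C$ generates a nonzero ideal of $\OO_{Y_0,e_{Y_0}}$. By 2) of Theorem \ref{Res}, (E1) and (E2), there is a model $Y_1$, admissible over $Y_0$, on which this ideal is generated at $e_{Y_1}$ by a monomial. After shrinking, $Y_1$ maps into $U$ and $\mathcal I_C\OO_{Y_1}$ is invertible. Thus $Y_1\rightarrow U$ lifts to $X_1$.
\end{proof}

\section{Regularization}

\begin{Definition}
A morphism $\psi:Y_0\rightarrow X$ from a model is degenerate if it has a transform $\psi_1$ which maps $Y_1$ into a nonsingular subvariety of $X_1$ of dimension less than $\dim X$.
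\end{Definition}

If $\psi$ is not degenerate, then the germ of a transform of $\psi$ never maps into a nonsingular nowhere dense center. Thus Lemma \ref{Lift} can be applied in turn to each blow up in the sequences of Theorem \ref{Res}.

\begin{Proposition}\label{Key}
Suppose that $Y_0$ is a model, $X$ is a connected manifold, and $\psi:Y_0\rightarrow X$ is not degenerate. Then $\psi$ is regular.
\end{Proposition}

\begin{proof}
After shrinking, we may assume that $X$ is open in $\CC^m$, $Y_0$ is open in $\CC^n$ and $e_{Y_0}=0$. Every transform $\psi_1$ of $\psi$ has the following two properties.
\begin{enumerate}
\item[(a)] For each nonzero ideal $I\subset\OO_{X_1,p_1}$, there is a transform $\psi_2$ of $\psi_1$ such that $I\OO_{X_2,p_2}$ is generated by a monomial.
\item[(b)] $\psi_1^*:\OO_{X_1,p_1}\rightarrow\OO_{Y_1,e_{Y_1}}$ is injective.
\end{enumerate}
Property (a) follows from 2) of Theorem \ref{Res} and Lemma \ref{Lift}, as just observed. If $\psi_1^*$ had a nonzero kernel, we could apply (a) to it. A monomial, and hence one of the coordinates at $p_2$, would then pull back to zero in the domain $\OO_{Y_2,e_{Y_2}}$, and $\psi$ would be degenerate. This proves (b).

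\medskip
\noindent\emph{Step 1. The graph of a transform has dimension at most $n$.}
For a transform $\psi_1$, let
$$
h_1=(\psi_1,\delta_1):Y_1\rightarrow X_1\times\CC^n,
$$
and let $P_1$ be the kernel of $h_1^*:\OO_{X_1\times\CC^n,(p_1,0)}\rightarrow\OO_{Y_1,e_{Y_1}}$. This ideal is prime, so it is the ideal of an irreducible analytic germ $\Gamma_1$ at $(p_1,0)$. The germ of $h_1$ maps into $\Gamma_1$. Since $\gamma_1\psi_1=\psi\delta_1$, the points $(x,y)$ of $\Gamma_1$ satisfy
\begin{equation}\label{eqgraph}
\gamma_1(x)=\psi(y).
\end{equation}
Let $J(x)$ be the Jacobian determinant of $\gamma_1$ in coordinates at $p_1$. It is a nonzero germ, so $J\notin P_1$ by (b). Thus $J\ne0$ on a dense open subset of $\Gamma_1$. Where $J\neq 0$, the equations (\ref{eqgraph}) define a manifold of dimension $n$, by the implicit function theorem. Hence $\dim\Gamma_1\le n$.

\medskip
\noindent\emph{Step 2. Some graph has a special fiber of dimension at most $n-m$.}
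Let
$$
F_1=\{y\mid (p_1,y)\in\Gamma_1\},
$$
an analytic germ in $\CC^n$ which contains $0$. Choose the transform $\psi_1$ so that $d=\dim F_1$ is as small as possible. By Proposition \ref{Finite}, there is a linear map $t:\CC^n\rightarrow\CC^d$ with $F_1\cap\ker t=\{0\}$, and the map
$$
\rho:\Gamma_1\rightarrow X_1\times\CC^d,\qquad \rho(x,y)=(x,t(y)),
$$
has finite fibers and an analytic image of dimension at most $n$.

Suppose that $m+d>n$. Then some nonzero germ
$$
f(x,w)=\sum_{\alpha}a_{\alpha}(x)w^{\alpha}\in\OO_{X_1\times\CC^d,(p_1,0)}
$$
vanishes on $\rho(\Gamma_1)$, so that $f(x,t(y))\in P_1$. By (a), there is a transform $\psi_2$ of $\psi_1$, with vertical arrows $\tau:Y_2\rightarrow Y_1$ and $\sigma:X_2\rightarrow X_1$, such that the ideal of $\OO_{X_2,p_2}$ generated by all the $a_{\alpha}\circ\sigma$ is generated by a monomial $M$. Every term of the Taylor series of $f(\sigma(x),w)$ is divisible by $M$, so
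$$
f(\sigma(x),w)=M(x)\,g(x,w)
$$
with $g$ holomorphic at $(p_2,0)$. The coefficients $(a_{\alpha}\circ\sigma)/M$ of $g$ generate the unit ideal of a local ring, so one of them is a unit. Thus $g(p_2,w)$ is a nonzero series.

Regard $\psi_2$ as a transform of $\psi$, with $\delta_2=\delta_1\tau$, and define $h_2$, $P_2$ and $F_2$ as above. Since $(\sigma\times{\rm id})h_2=h_1\tau$, pull back by $\sigma\times{\rm id}$ takes $P_1$ into $P_2$. It follows that $F_2\subset F_1$ and $M(x)g(x,t(y))\in P_2$. Now $P_2$ is prime, and $M\notin P_2$ by (b), so $g(x,t(y))\in P_2$. Setting $x=p_2$, we obtain
$$
t(F_2)\subset\{w\in\CC^d\mid g(p_2,w)=0\}.
$$
If $d=0$ this is impossible, as the right hand side is empty. If $d>0$, then since $F_2\cap\ker t=\{0\}$, Proposition \ref{Finite} gives $\dim F_2=\dim t(F_2)<d$, contrary to the choice of $\psi_1$. Therefore $m+d\le n$.

\medskip
\noindent\emph{Step 3. The generic rank is $m$.}
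The map $\delta_1$, and hence $h_1$, is injective on a dense open subset of the $n$-dimensional manifold $Y_1$. Since $\rho$ has finite fibers, the restriction of $\rho h_1=(\psi_1,t\delta_1)$ to a nonempty open set near $e_{Y_1}$ has finite fibers. By the constant rank theorem, it has rank $n$ on a smaller nonempty open set. On this set
$$
\mbox{rank }d\psi_1\ge n-d\ge m.
$$
By (b), this set contains a point where $J\circ\psi_1\ne0$. At that point $\psi\delta_1=\gamma_1\psi_1$ is a submersion, so the image of $\psi$ contains a nonempty open subset of $X$.
\end{proof}

\begin{Proposition}\label{Induction}
Suppose that $Y_0$ is a model and $\psi:Y_0\rightarrow X$ is a morphism to a reduced complex analytic space. Then some transform of $\psi$ is a regular morphism to a nonsingular subvariety of its target.
\end{Proposition}

\begin{proof}
After shrinking, $\dim X$ is finite. We use induction on $\dim X$, for all models at once.

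Suppose that $\psi$ is not degenerate, as is the case when $\dim X=0$. By 1) of Theorem \ref{Res} and Lemma \ref{Lift}, after shrinking, there is a transform $\psi_1$ such that $X_1$ is a connected manifold. It is not degenerate, since $\dim X_1\le\dim X$. By Proposition \ref{Key}, it is a regular morphism to $X_1$.

Suppose that $\psi$ is degenerate, so that a transform $\psi_1$ maps $Y_1$ into a nonsingular subvariety $W\subset X_1$ with $\dim W<\dim X$. By induction, $Y_1\rightarrow W$ has a transform $Y_2\rightarrow W'$ which is a regular morphism to a nonsingular subvariety $Z\subset W'$. By Lemma \ref{Extend}, $W'\rightarrow W$ is the restriction of an admissible morphism $X_2\rightarrow X_1$. Then $Y_2\rightarrow Z\subset W'\subset X_2$ is the required transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose a model $Y_0\rightarrow Y$ and apply Proposition \ref{Induction} to $Y_0\rightarrow Y\rightarrow X$. This gives a diagram satisfying 1) and 2).

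A diagram satisfying 1) with nonsingular target is, after shrinking, a transform $\psi_1:Y_1\rightarrow X_1$ of $\phi$ with $X_1$ nonsingular. If there is one, we apply Proposition \ref{Induction} to $\psi_1$ instead. Then $X_e$ is admissible over $X_1$, so it is nonsingular.

Finally, suppose that $\phi^{-1}(\Sing X)$ is nowhere dense in $Y$. Its preimage in every model is nowhere dense, so the germ of a transform of $\phi$ never maps into a center lying over $\Sing X$. Starting from $Y_0\rightarrow X$, we apply Lemma \ref{Lift} to each blow up in 1) of Theorem \ref{Res}, and obtain a transform with nonsingular target.
\end{proof}

To see Step 2 at work, take the example from \cite{HLT} which is recalled in \cite{C1},
$$
x_1=y_2,\qquad x_2=y_2\exp y_1,\qquad x_3=y_2\exp(\exp y_1).
$$
The special fiber of the graph is the line $y_2=0$, and we can take $t(y)=y_1$ and $f=x_2-x_1\exp w$. The coefficients of $f$ generate $(x_1,x_2)$. After blowing up this ideal we have $x_2=x_1u$ and $g=u-\exp w$. The special fiber is now a point, and the morphism is regular to the nonsingular surface $x_3=x_1\exp u$.

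\section{Pathological behavior over the singular locus}

This section is not used in the proof of Theorem \ref{Main}. It concerns the proviso on the nonsingularity of $X_e$, which we first show cannot be dropped.

\begin{Example}\label{Umbrella}
Let $X\subset\CC^3$ be the surface $x^2=zy^2$, let $Y=\CC$, and let $\phi(s)=(0,0,s)$. Let $e$ be an \'etoile over $Y$ with $e_Y=0$. Then there is no commutative diagram (\ref{eqmain}) in which $\delta\in e$, $\gamma$ is a finite product of local blow ups, and $X_e$ is nonsingular.
\end{Example}

\begin{proof}
Such an \'etoile exists, since $e\mapsto e_Y$ is surjective (Theorem 3.4 \cite{H}). Suppose that there is such a diagram. Every local blow up of a nonsingular curve is an open embedding, so $\delta$ identifies $Y_e$ with a neighborhood of $0$ in $\CC$. Let $R=\OO_{X_e,\phi_e(0)}$, a regular local ring. The set $y=0$ is a line, which is nowhere dense in $X$, so $\gamma^*y\neq0$ in $R$. The fraction $u=\gamma^*x/\gamma^*y$ satisfies $u^2=\gamma^*z$, and $u\in R$ because $R$ is integrally closed. Applying $\phi_e^*$ gives $(\phi_e^*u)^2=s$ in $\CC\{s\}$. This is impossible, as $s$ has order one.
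\end{proof}

The only obstruction is the one seen in this example, the failure of $\phi$ to lift to a resolution.

\begin{Proposition}\label{Criterion}
Suppose that $\phi$ and $e$ are as in Theorem \ref{Main}, and fix a resolution $\tilde U\rightarrow U$ of a neighborhood of $\phi(e_Y)$ as in 1) of Theorem \ref{Res}. Then $X_e$ can be taken to be nonsingular if and only if there is a model $Y_1$ such that $Y_1\rightarrow Y\rightarrow X$ factors through $\tilde U$.
\end{Proposition}

\begin{proof}
Such a factorization is a transform of $\phi$ with nonsingular target, so the condition is sufficient by Theorem \ref{Main}.

Conversely, suppose that $\psi_1:Y_1\rightarrow X_1$ is a transform of $\phi$ with $X_1$ nonsingular. Then the conclusion of Lemma \ref{Lift} holds for $\psi_1$ and every nonsingular nowhere dense center $C$. Indeed, if the germ of $\psi_1$ maps into $C$, we compose it with a local section of the exceptional divisor, which is a projective bundle over $C$. By 2) of Theorem \ref{Res}, any nonzero ideal of $\OO_{X_1,p_1}$ therefore becomes invertible in a further transform, whose target is again nonsingular.

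Write the resolution as $\tilde U=U_k\rightarrow\cdots\rightarrow U_0=U$, with centers $C_i\subset U_i$. Suppose that $\gamma_1$ factors through $U_i$, which holds for $i=0$ after shrinking. The preimage of $C_i$ in $X_1$ lies in the nowhere dense set $\gamma_1^{-1}(\Sing X)$, so $\mathcal I_{C_i}\OO_{X_1,p_1}\neq0$. Making this ideal invertible and shrinking, we obtain a transform $\psi_2$ such that $X_2$ is nonsingular and $X_2\rightarrow X$ factors through $U_{i+1}$. After $k$ steps we have the required factorization through $\tilde U$.
\end{proof}

\end{document}
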